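# No transition between the Slater and Mott-Heisenberg antiferromagnets: analyticity and the exact optical edge in dynamical mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The half-filled Hubbard model on the infinite-dimensional hypercubic lattice is analysed at $T=0$ in dynamical mean-field theory, with no approximation to the impurity problem. We prove that the Néel solution is unique and that its energy, magnetization and optical gap $\Delta_c$ are real-analytic in $U$ on $(0,\infty)$. No transition of any order therefore separates weak from strong coupling along this solution. For every $U>0$ the optical conductivity diverges at threshold as $(\omega-\Delta_c)^{-1/2}$, with an amplitude given in closed form by the self-energy.

## I. Introduction

Many transition metal oxides are antiferromagnetic insulators. Their gap can be attributed to the doubled unit cell, following Slater, or to the local repulsion, following Mott. Both mechanisms occur in the half-filled Hubbard model

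$$H_{\rm lat}=-t\sum_{\langle ij\rangle\sigma}\big(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.}\big)+U\sum_i(n_{i\uparrow}-\tfrac12)(n_{i\downarrow}-\tfrac12),\tag{1}$$

and dynamical mean-field theory (DMFT) [1] treats them on the same footing.

Pruschke and Zitzler [2] solved the DMFT equations for the Néel state numerically and saw a smooth crossover between the two regimes. They left open the form of the optical conductivity at threshold, and extracted the gap by postulating an onset with exponent $5/2$. Later numerical work found narrow spin-polaron peaks and a sharp absorption edge [3–5]. For the equivalent attractive model, Ref. 6 left undecided whether the lowest excitation stays sharp at strong coupling. A recent strong-coupling ansatz gives no Green function zeros in the gap at low temperature [7].

The rigorous results known to us concern other regimes. They cover DMFT with an approximate impurity solver [8], the lattice model in a nonzero staggered field [9], and Néel order at large $U$ [10].

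Here we settle both the crossover and the threshold law, at zero field and for all $U>0$. The proof borrows the following ideas:

- the fermionic Lee-Yang property [9], derived here by an Asano-type contraction;
- the resulting domination of one susceptibility by another [10];
- hyperbolic contraction of self-consistent equations [11];
- Lieb's reflection positivity [12];
- the absence of a sign problem for a single impurity [13].

Section II sets up the equations. Section III states and proves the results, and Sec. IV discusses their scope. Five lemmas on the impurity problem are proved in the appendices.

## II. DMFT equations for the Néel state

We add a staggered field $h\ge0$, to be removed later. On sublattice $A$ put $s=-\Sigma_\uparrow$ and $\xi(z)=z+h+s(z)$. In the notation of Ref. 2, particle-hole symmetry gives $\zeta_\uparrow(z)=\xi(z)$ and $\zeta_\downarrow(z)=-\xi(-z)$. Let $\rho$ be the Gaussian density of states, with variance $k_0$, and define

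$$p(z)=\xi(z)\xi(-z),\qquad I(p)=\int\frac{\rho(\epsilon)\,d\epsilon}{p+\epsilon^2},\qquad k(p)=\frac1{I(p)}-p .$$

The local Green function for spin $\uparrow$ and the hybridization are

$$g(z)=\xi(-z)I(p),\qquad \Delta(z)=\frac1g-\xi=\frac{k(p)}{\xi(-z)}=\int\frac{d\nu(x)}{x-z}.\tag{2}$$

The bath measure $\nu$ is positive and has mass $k_0$.

Let $H$ be the Anderson Hamiltonian with inverse Weiss functions $A(z)=z+h+\Delta(z)$ for spin $\uparrow$ and $-A(-z)$ for spin $\downarrow$. Its ground state, with magnetization $m$ and Green function $g$, returns a new self-energy

$$s(z)=\frac1g-A=\frac{Um}2-\int\frac{d\varrho(x)}{z+x},\qquad \varrho\ge0,\quad\varrho(\mathbb R)\le \frac{U^2}4.\tag{3}$$

A **Néel solution** is a fixed point of (2) and (3) with two properties:

- $\xi$ is analytic, with $\inf{\rm Re}\,\xi>0$, in some strip $|{\rm Re}\,z|<\delta$;
- $H$ has a nondegenerate ground state $\Psi$.

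The first property says that there is a gap and that the staggered self-energy favors spin $\uparrow$ on $A$ at every frequency. We write $E={\rm dist}(0,{\rm supp}\,\nu)$.

Three elementary properties of (2) are needed.

1. If ${\rm Re}\,\xi(\pm z)>0$, then ${\rm Re}\,\Delta(z)>0$. Indeed $g$ is an average of points $1/(\xi+w)$ with ${\rm Re}\,w>0$, and these fill a disc.
2. On the imaginary axis $p=|\xi|^2$, $g$ is bounded, and $\Delta=\kappa\bar g$ with $\kappa=k/(pI)$. The factor $\kappa$ lies between two positive constants, since it has positive limits at $p=0$ and $p=\infty$.
3. One has $k(p)=k_0-\int_0^\infty d\varsigma(v)/(p+v)$ with a finite positive measure $\varsigma$. For $p>0$ we have $k'>0$, and $k/p-k'>0$ because $pI$ increases.

Impurity inequalities are derived for finite baths at $T>0$. We then let $T\to0$ and take the bath limit by Lemma 2. The approximating hybridizations converge uniformly on closed substrips, so adding a vanishingly small constant to $A$ preserves any required positivity.

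## III. Results

**Theorem.** *For $h=0$ and every $U>0$ there is exactly one Néel solution. It has the following properties.*

*(i) The Matsubara self-energy, the magnetization, the double occupancy, the energy and $E$ are real-analytic functions of $U\in(0,\infty)$.*

*(ii) The self-energy is analytic in a neighborhood of $[-E,E]$, with $\xi(-E)=0$ and $\xi(E)>0$.*

*(iii) The optical gap is $\Delta_c=2E$. As $\omega\downarrow\Delta_c$,*

$$\sigma(\omega)=\frac{\sigma_0\,\rho(0)\sqrt{\xi(E)}}{2\sqrt2\,\Delta_c\,\xi'(-E)^{3/2}}\;\frac{1+O(\omega-\Delta_c)}{\sqrt{\omega-\Delta_c}},\tag{4}$$

*where $\sigma_0$ is the constant in (9). The amplitude is positive and analytic in $U$.*

### A. Single-particle properties

We first prove (ii) for any Néel solution with $h\ge0$. Normalize $H\Psi=0$, and let $\gamma>0$ be the gap of $H$.

**The self-energy is meromorphic beyond the edge.** We use Mori's projection. Let $L=H\oplus(-\bar H)$ act on the sector of $d_\uparrow^\dagger\Psi$ and the conjugate of the sector of $d_\uparrow\Psi$. For spin-$\uparrow$ orbitals $f$, the map

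$$Jf=\big(c^\dagger(f)\Psi,\ \overline{c(f)\Psi}\big)$$

is an isometry. Put $Q=1-JJ^\dagger$.

The interaction acts on one orbital only. Hence $L$ couples the ranges of $J$ and $Q$ through a single vector $\varphi$, and

$$\Sigma_\uparrow(z)-\Sigma_\uparrow(\infty)=\langle\varphi,(z-QLQ)^{-1}\varphi\rangle .$$

We claim:

(★) *A bounded sequence $\zeta_n=Q\zeta_n$ with $(QLQ-\lambda)\zeta_n\to0$ and $|\lambda|<E+\gamma$ is precompact.*

Take $\lambda\ge0$; the other sign is symmetric. The sequence $(L-\lambda)\zeta_n$ is precompact. So is the second component of $\zeta_n$, because $H+\lambda\ge\gamma$ in that sector.

Since $J^\dagger\zeta_n=0$, the overlaps of the first component with $c^\dagger(f)\Psi$ are precompact as functions of $f$. Its overlaps with the other states containing one added bath quantum vanish, by conservation of $N_\uparrow$ and $N_\downarrow$. Lemma 2(b) now gives (★).

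Thus $QLQ$ has discrete spectrum in $(-E-\gamma,E+\gamma)$, and $s$ is meromorphic there.

**The edge is not a pole of the self-energy.** Between poles $\xi'\ge1$, and $\xi(0)>0$. On the negative axis a zero of $\xi$ therefore precedes any pole. Let $e>0$ be the first point at which $\xi(-e)=0$ or $s$ has a pole at $+e$. On $(-e,e)$ we have $p>0$, so $\Delta$ is analytic there. Three cases can occur.

1. There is only a pole. Then $p\to-\infty$ as $z\downarrow e$. Since $\rho>0$ everywhere, $g$ has positive spectral density just above $e$, and no atom at $e$.
2. There are both a pole and a zero. Then $0<p(e)<\infty$, $g$ is analytic at $e$, and $\Delta$ has a pole there.
3. There is only a zero. Then $p$ has a simple zero and $I\simeq\pi\rho(0)p^{-1/2}$.

In each case $e=E$.

Let $q=(n_\downarrow-\frac12)d_\uparrow$, with Green function $g_q$. The equation of motion gives

$$\mathcal T:=\frac{Um}2-U^2g_q=s-s^2g=\frac{sA}{A+s}.\tag{5}$$

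In case 1 the spectral density of $q$ is $s^2/U^2$ times that of $d_\uparrow$, and this factor diverges at the edge. In case 2, $g_q$ has a pole at the edge and $g$ does not. In both cases

$$\|e^{-\tau H}q^\dagger\Psi\|\big/\|e^{-\tau H}d_\uparrow^\dagger\Psi\|\to\infty\qquad(\tau\to\infty).$$

Lemma 3(b) bounds this ratio by $1/2$. Only case 3 remains, which proves (ii).

**No hidden states.** Later we need that *$QLQ$ has no spectrum in $[-E,E]$.* An eigenvector there would be orthogonal to $\varphi$, because $s$ is regular. It would then be an eigenvector of $L$.

By Lemma 3(b), $\|e^{-\tau H}d_\uparrow^\dagger\Psi\|$ or $\|e^{-\tau H}d_\uparrow\Psi\|$ would be at least a constant times $e^{-E\tau}$. This is impossible, since $g$ has no spectrum in $(-E,E)$ and no atom at $\pm E$.

### B. Spin dynamics

The transverse spin response keeps the gap open as $h\to0$. Below, $c$ and $C$ are positive constants, uniform for $U$ in a compact subset of $(0,\infty)$.

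On the imaginary axis write

$$A=R+iY,\qquad g=b-i\omega\psi,\qquad f=Y/\omega,\qquad (u,u')=T\sum_\omega uu'.$$

Adding $\varepsilon u(\omega)\sigma^x$ to the inverse Weiss function produces $G_{\uparrow\downarrow}=\varepsilon Mu+O(\varepsilon^2)$. This defines the transverse response kernel $M$. Up to normalization, $\chi_\perp=(1,M1)$ is the static local susceptibility.

Appendix C shows that $M$ is symmetric and that $M^{\rm off}=M-|g|^2$ has nonnegative entries. It also proves the following lemma, for any bath of mass $k_0$ and any bounded real local field.

**Lemma 4.**

*(a) $b=MR$. Equivalently, $|g|^2{\rm Re}\,s=M^{\rm off}R$.*

*(b) $\psi\le Mf$.*

*(c) Let $w$ be the indicator function of $\Lambda\le|\omega|\le2\Lambda$, with $\Lambda$ large and fixed. Then $(w,Mu)\ge c(1,Mu)-C(w,u)$ for all $u\ge0$.*

*(d) For a fixed finite gapped bath, ${\rm Var}\,S^z_{\rm tot}=O\big(T(1+\chi_\perp)\big)$ as $T\to0$.*

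*(e) At $T=0$, suppose $R>0$ and the set $\{R>y\}$ has length at most $y/8$. Then $f_y=1+(f-1)\mathbf 1_{|\omega|\ge y/32}$ satisfies $(f_y,Mf_y)\ge c/y$.*

Consider a Néel solution with small $h>0$.

**Step 1: $m\ge c$.** Self-consistency gives $R=h+\kappa b$ and $f=1+\kappa\psi$. By (a), $MR\le R/\kappa$. Schur's test then shows that the form

$$\mathcal E(u,u')=(u,u'/\kappa)-(u,Mu')$$

is positive semidefinite.

Applying (c) with $u=1$ and then with $u=w$ gives

$$\chi_\perp\le C+C(w,Mw)\le C.$$

Put $X=(\kappa\psi,M1)$. By (b), $\mathcal E(\kappa\psi,\kappa\psi)\le X$. Using (c), the bound $\psi\le\omega^{-2}$ and Cauchy-Schwarz,

$$cX\le C+(w,M\kappa\psi)=C+(w,\psi)-\mathcal E(w,\kappa\psi)\le C+C\sqrt X .$$

Hence $X\le C$. Since $M1\ge|g|^2\ge(\omega\psi)^2$, it follows that

$$\int_0^\infty(\omega\psi)^3\,\frac{d\omega}\omega\le C.\tag{6}$$

Next, $(1,b)=m/2$. By Chebyshev's inequality, (e) applies whenever $y\ge y_0:=\max(2h,C\sqrt m)$. It gives

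$$\frac cy\le\chi_\perp+2X+C\int_{y/32}^\infty\psi^2\,d\omega .$$

Integrating over $y$ from $y_0$ to a constant, we obtain

$$\int_{y_0/32}^1(\omega\psi)^2\,\frac{d\omega}\omega\ge c\log\frac1{y_0}-C .$$

By Hölder's inequality and (6), the left side is at most $C\log^{1/3}(32/y_0)$. Therefore $y_0\ge c$, and $m\ge c$ for small $h$.

**Step 2: stability under a uniform field.** Suppose a bath has gap $\delta$, and that on $|{\rm Re}\,z|<\delta$

$${\rm Re}\,\Delta(z)\ge c_0\,w({\rm Im}\,z).\tag{7}$$

The Hamiltonian $H-2\mu S^z_{\rm tot}$ has Weiss function $A(z+\mu)$, so its real part satisfies $R\ge c_0w-|\mu|$.

For $|\mu|<\min(\delta,c_1)$ with $c_1$ small, (a) and (c) give

$$\tfrac12\ge(1,MR)\ge c\chi_\perp-C .$$

By (d), no crossing between different values of $S^z_{\rm tot}$ occurs in this interval. Lemma 3(a) then shows that the ground state is nondegenerate. It is independent of $\mu$, so the shifted Green function is $g(\mu+i\omega)$.

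For $|\omega|<\Lambda$, applying (a) and (c) once more gives

$$|g|^2\,{\rm Re}\,s(\mu+i\omega)\ge c_0Mw-|\mu|M1\ge cM1\ge c|g|^2.\tag{8}$$

**Step 3: a uniform strip.** Let $\delta_*$ be the half-width of the largest strip in which $\xi$ is analytic with positive real part. Take $\Lambda\ge U/m$. By (3),

$${\rm Re}\,\xi\ge Um/8\qquad\text{for }|{\rm Im}\,z|\ge\Lambda,\ |{\rm Re}\,z|\le Um/8.$$

Hence (7) holds with a uniform $c_0$ and $\delta=\min(\delta_*,c_1)$. After decreasing $c_1$, (8) gives ${\rm Re}\,\xi\ge c$ throughout that strip.

Suppose $\delta_*<c_1$. Since $\delta_*\le E$, Sec. III A continues $\xi$ across the boundary of the strip, and the strip can be widened. This is a contradiction. Therefore

$$m\ge c,\qquad E\ge c_1,\qquad {\rm Re}\,\xi\ge c\quad\text{on }|{\rm Re}\,z|<c_1,$$

uniformly as $h\to0$.

### C. Dependence on the Coulomb interaction

**Solutions in a field.** For $h>0$, let $\mathcal C_h$ consist of the functions of the form (3) that are analytic, with ${\rm Re}\,s\ge0$, on $|{\rm Re}\,z|<h$. In the bounds on the constant and on $\varrho$ we use a fixed upper bound for $U$. This set is compact under locally uniform convergence.

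For $s\in\mathcal C_h$ we have ${\rm Re}\,A>0$ on the strip. By Lemma 1, ${\rm Tr}\,e^{-\beta(H-2\mu S^z_{\rm tot})}$ has no zeros for complex $\mu$ in it. A level crossing would make zeros accumulate on the real axis as $T\to0$. Changing $S^z_{\rm tot}$ therefore costs at least $2h|\delta S^z_{\rm tot}|$.

It follows that $\Psi$ is nondegenerate, by Lemma 3(a), and that $g$ is analytic in the strip. Lemma 1 gives ${\rm Re}\,s\ge0$ there, which also excludes poles. So the DMFT loop preserves $\mathcal C_h$.

Let ${\rm dist}$ be the hyperbolic distance on the right half-plane, and put

$$D=\sup_\omega{\rm dist}\big(h+s_1(i\omega),\,h+s_2(i\omega)\big).$$

Both halves of the loop are holomorphic and preserve positive real parts. By the Schwarz-Pick lemma, the new self-energies obey ${\rm dist}(h/2+s_1,\,h/2+s_2)\le D$. They are uniformly bounded, so adding the remaining $h/2$ shrinks the distance by a fixed factor below one. Hence $\mathcal C_h$ contains exactly one fixed point $s_h$, and it is a Néel solution.

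**Zero field.** By Sec. III B, every sequence $h\to0$ has a subsequence along which $s_h$ converges, with ${\rm Re}\,\xi\ge c$ on a fixed strip. The limiting bath satisfies (7), so its ground state is nondegenerate. By Lemma 2(a) the limit is a Néel solution.

**The loop is analytic.** Let $s_0$ be any Néel solution at $U=U_0$, $h=0$. Let $\mathcal W_\alpha$ be the Banach algebra of functions

$$\text{constant}+\int e^{-z\tau}u(\tau)\,d\tau,\qquad \int|u|e^{\alpha|\tau|}d\tau<\infty,$$

with $\alpha>0$ small.

The lattice step is analytic near $s_0$ in $\mathcal W_\alpha$. To see this, use property 3 of Sec. II. Wiener's lemma inverts $\xi(-z)$ and $p+v$. For large $v$, a Neumann series about $1+v-z^2$ bounds $1/(p+v)$ and $z/(p+v)$ uniformly.

By Lemma 5 the impurity step is analytic too, jointly in $(U,h)$. Its derivative is a compact operator,

$$\delta s(i\omega)=\int\Gamma(\omega,\omega')\,\delta\Delta(i\omega')\,d\omega' .$$

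**The linearized loop has spectral radius below one.** Take $\phi$ smooth and compactly supported, with $|\phi|\le1$. Apply Lemma 1 and the Schwarz-Pick lemma to the disc of Weiss functions

$$iY+R\,\frac{1+\lambda\phi}{1-\lambda\phi},\qquad|\lambda|<1 .$$

Optimizing over $\phi$ gives

$$\int|\Gamma(\omega,\omega')|\,{\rm Re}\,\Delta(i\omega')\,d\omega'\le{\rm Re}\,s_0(i\omega),$$

including at $\omega=\infty$.

Let $\delta s$ be an eigenvector of the linearized loop, and put $r=\max|\delta s|/{\rm Re}\,s_0>0$. The maximum is attained on the imaginary axis completed by the point at infinity. Differentiating (2),

$$\delta\Delta(i\omega)=k'\,\delta s(i\omega)-\Big(\frac kp-k'\Big)\frac{\xi}{\bar\xi}\,\delta s(-i\omega).$$

Both coefficients $k'$ and $k/p-k'$ are positive, and ${\rm Re}\,\Delta=(k/p)\,{\rm Re}\,s_0$. Hence $|\delta\Delta|\le r\,{\rm Re}\,\Delta$.

At $\omega=0$ the two terms partly cancel, so this inequality is strict there. By real-analyticity in $\omega$ it is strict almost everywhere. The image of $\delta s$ is therefore strictly smaller than $r\,{\rm Re}\,s_0$ in modulus at every frequency. The eigenvalue has modulus below one, and compactness gives the claim.

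**Uniqueness and analyticity.** The implicit function theorem gives an analytic family of fixed points $s(U,h)$ near $(U_0,0)$. It attracts the iteration started at $s_0$.

For small $h>0$ we have $s_0\in\mathcal C_h$, so $s(U,h)=s_h(U)$. Letting $h\to0$ shows that $s_0=\lim s_h(U_0)$, which proves uniqueness. It also shows that $s(U,0)$ is the Néel solution for $U$ near $U_0$.

Analyticity of the magnetization and double occupancy follows from Lemma 5. The kinetic energy is a frequency integral of $\Delta g$ and is analytic as well.

**The gap is analytic.** Let $U_n\to U_0$, and pass to a subsequence with $E_n\to E_\infty$. Weak convergence of the baths gives $E_\infty\le E(U_0)$.

By Lemma 2, (★) also holds along this sequence of Hamiltonians. Suppose spectrum of $Q_nL_nQ_n$ accumulated in $[-E_\infty,E_\infty]$. Approximate eigenvectors would then converge to an eigenvector of $QLQ$, which Sec. III A excludes.

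The self-energies thus converge uniformly near that interval. So $\xi(-E_\infty)=0$ and $E_\infty=E(U_0)$. Consequently, for real $U$ near $U_0$, $s$ is analytic and uniformly bounded on a fixed disc $|z|\le E(U_0)+\eta$.

Consider the $j$th Taylor coefficient of $s$ at $z=0$. It is analytic in $U$. It is bounded by $C\alpha^{-j}$ on a complex neighborhood of $U_0$, and by $C(E(U_0)+\eta)^{-j}$ for real $U$. The two-constants theorem bounds it by $C(E(U_0)+\eta/2)^{-j}$ on a smaller complex neighborhood.

Hence $\xi$ is jointly analytic in $(z,U)$ near both edges. Its simple zero $-E(U)$ is analytic, which completes (i).

### D. Optical conductivity and optical gap

For the hypercubic lattice at $T=0$, the expression derived in Ref. 2 reads

$$\omega\sigma(\omega)=\sigma_0\sum_\sigma\int_{-\infty}^0\!d\epsilon\,\rho(\epsilon)\int_{-\omega}^0\!d\omega'\,\big[A_\sigma(\epsilon,\omega')A_{\bar\sigma}(\epsilon,\omega'+\omega)+B_\sigma(\epsilon,\omega')B_\sigma(\epsilon,\omega'+\omega)\big].\tag{9}$$

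Here $A_\uparrow$, $A_\downarrow$ and $B_\sigma$ are the spectral functions of

$$\frac{\xi(-z)}{p+\epsilon^2},\qquad-\frac{\xi(z)}{p+\epsilon^2},\qquad-\frac{\epsilon}{p+\epsilon^2}.$$

They vanish in $(-E,E)$, so $\sigma=0$ for $0<\omega<2E$.

By (ii), near $\pm E$ they consist only of poles at $\pm e$, where $p(e)=-\epsilon^2$. The products of residues, summed over spin, give

$$\frac{\xi(e)^2+\xi(-e)^2-2\epsilon^2}{p'(e)^2}=\frac{[\xi(e)+\xi(-e)]^2}{p'(e)^2}.$$

Carrying out the $\epsilon$ integral, we find in a finite window above $2E$

$$\omega\sigma(\omega)=\sigma_0\,\rho\big(\sqrt{-p(e)}\big)\,\frac{[\xi(e)+\xi(-e)]^2}{4|p'(e)|\sqrt{-p(e)}},\qquad e=\frac\omega2.\tag{10}$$

Since $p(E)=0$ and $p'(E)=-\xi(E)\xi'(-E)$, this yields (4). The theorem is proved. ∎

## IV. Conclusion and outlook

The crossover observed in Ref. 2 is analytic. The gap edge keeps its Slater character at every coupling: it is formed by undamped quasiparticles on the magnetic zone boundary, and the self-energy has no pole in the closed gap. The threshold exponent is $-1/2$ for all $U$. The exponent $5/2$ and the Lorentzian fits of Ref. 2 can therefore describe only broadened spectra.

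The results have three limitations.

- They concern the DMFT equations and say nothing about spin waves in finite dimensions.
- Uniqueness holds in the class defined in Sec. II. Fixed points whose staggered self-energy changes sign are not classified.
- We have not estimated the width of the window in (10), which may be very small at large $U$.

Hopping within a sublattice destroys the positivity used throughout, so the frustrated case remains open.

## Appendix A: The half-plane property

Let $K(i\omega)$ be a $2\times2$ inverse Weiss function, equal to $i\omega$ plus a constant plus the transform of an integrable kernel. The Dyson series about the atom defines $Z[K]$ and converges absolutely. For a finite bath, ${\rm Tr}\,e^{-\beta H}=Z_{\rm bath}Z[K]$. Put $x_\sigma=\sigma(n_\sigma-\frac12)$, so that the interaction is $-Ux_\uparrow x_\downarrow$.

**Lemma 1.** *Suppose $\sigma^zK$ has positive definite Hermitian part at every Matsubara frequency. Then $Z\ne0$, and*

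$$\Big\langle\prod_j\big(w_j+x_{\sigma_j}(\tau_j)\big)\Big\rangle\ne0$$

*for ${\rm Re}\,w_j>0$ and distinct $(\tau_j,\sigma_j)$. If $K$ is diagonal, then ${\rm Re}\,s\ge0$. By rotation invariance, the lemma also holds along the $x$ axis.*

*Proof.* At $U=0$ we have $Z\propto\det K\neq0$. Wick's theorem gives the correlator as $\det(w+\hat G)$, where $\hat G$ is the matrix of $(\sigma^zK)^{-1}$ at the given points. Its Hermitian part is positive definite, so the determinant is nonzero for all ${\rm Re}\,w_j\ge0$.

Now insert the interaction as factors $1+\varepsilon Ux_\uparrow x_\downarrow$ on a time mesh. Each factor replaces a polynomial $q_0+q_1w+q_2w'+q_{12}ww'$ by $q_{12}+\varepsilon Uq_0$.

If $q_{12}=0$, this is nonzero because $q_0\ne0$. Otherwise $q_0/q_{12}$ is the product of the two roots of the polynomial at $w=w'$. Both lie in the open left half-plane, so their product is not a negative real number. Nonvanishing is thus preserved.

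Hurwitz's theorem carries this to the continuum limit, since the domain is convex and contains the atom in a field, where $Z>0$.

Finally, adding $\lambda$ to $K_\uparrow$ at one frequency multiplies $Z$ by $1+\lambda g$. This factor has no zero for ${\rm Re}\,\lambda>-{\rm Re}\,K_\uparrow$. Hence ${\rm Re}\,g\ge0$, $g\neq0$ by the open mapping theorem, and ${\rm Re}(1/g)\ge{\rm Re}\,K_\uparrow$. ∎

## Appendix B: Gapped baths

Let $\nu_n\to\nu$ weakly, with equal masses and gaps $\delta_n\ge\delta>0$, and let $U_n$ and $h_n$ converge. Parametrize the particle and hole modes of each spin by quantiles $u$. All Hamiltonians then act on one Fock space. The mode energies $t_n(u)\ge\delta_n$ converge almost everywhere, and $H_n\to H$ in the strong resolvent sense.

Finite baths correspond to step functions. Modes that do not couple to the impurity only add their energies and are ignored.

**Lemma 2.** *(a) The spectrum of $H$ less than $\delta$ above its bottom is discrete, and the corresponding eigenvalues and eigenspaces of $H_n$ converge. If $\Psi$ is nondegenerate, the $H_n$ have a common gap $\gamma$ for large $n$, and the correlators converge.*

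*(b) In that case, set the ground energies to zero and let $\limsup(\lambda_n-\delta_n)<\gamma$. A bounded sequence $\psi_n$ is precompact if $r_n=(H_n-\lambda_n)\psi_n$ is precompact and $\langle\Psi_n,a_u\psi_n\rangle$ is precompact in $L^2(du)$. Here $a_u$ annihilates a bath quantum.*

*Proof.* The standard pull-through identity is

$$(H_n+t_n(u)-\lambda_n)\,a_u\psi_n=a_ur_n-B_u\psi_n,$$

where $B_u$ is a constant times $d_\sigma$ or $d_\sigma^\dagger$ on each of the four mode intervals.

On $\Psi_n^\perp$, the inverse of $H_n+t-\lambda_n$ is uniformly bounded and Lipschitz for $t\ge\delta_n$, and it decays as $t\to\infty$. The contribution of $r_n$ is bounded in $L^2(du)$ by $C\|r_n\|$, since the number operator is at most $1/\delta$ times the bath energy. So we may replace $r_n$ by vectors built from finitely many step-function modes.

It follows that $u\mapsto a_u\psi_n$ is, for large $n$, within any prescribed $\varepsilon$ of a step function on a fixed finite partition. The mean number of quanta outside these step modes is at most $\varepsilon^2$. Hence $\psi_n$ lies within $\varepsilon$ of a fixed finite-dimensional space, which proves (b).

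At energies less than $\delta$ above the bottom, no projection onto $\Psi_n^\perp$ is needed. The same compactness, together with strong resolvent convergence, gives (a). ∎

**Lemma 3.** *(a) If all ground states have the same $S^z_{\rm tot}$, the ground state is nondegenerate.*

*(b) Let $d^\#$ be $d_\uparrow$ or $d_\uparrow^\dagger$. Let $v$ be obtained from $d^\#\Psi$ by applying projectors $n_\sigma$, $1-n_\sigma$ and factors $e^{-t_jH}$. Such vectors span a dense subspace of the sector, and*

$$\|e^{-\tau H}v\|\le\|e^{-(\tau+\sum t_j)H}d^\#\Psi\|,\qquad\|e^{-\tau H}q^\#\Psi\|\le\tfrac12\|e^{-\tau H}d^\#\Psi\| .$$

*Proof.* After a particle-hole transformation of spin $\downarrow$, both species have the same free Hamiltonian $H_1$. States become Hilbert-Schmidt operators $W$, with

$$HW=H_1W+WH_1-UxWx .$$

The impurity orbital is cyclic, so commutators of the freely evolved impurity densities generate all number-conserving bilinears. Hence $H_1$ and $x$ act irreducibly at fixed particle number.

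Lieb's argument [12] now applies. If $W$ is a ground state, so are $|W|$ and $|W^\dagger|$. The hypothesis of (a) then forces equal particle numbers for the two species. In such a sector $e^{-\tau H}$ preserves positive operators and is ergodic, so the ground state is unique.

For (b), write a finite bath as a chain with the impurity at its end [13]. In the occupation basis, $\Psi$, $d^\#$ and $e^{-\tau H}$ have nonnegative entries. Projectors only decrease entries, and $|n_\downarrow-\frac12|=\frac12$. This gives both inequalities, which pass to the bath limit. The closed span of the vectors $v$ is invariant under $H$ and $n_\sigma$, so by irreducibility it is the whole sector. ∎

## Appendix C: The transverse response

Decouple the interaction with Gaussian charge noise $\chi(\tau)$ of strength $U$. The noise is taken piecewise constant, and the mesh is sent to zero at the end. With $G=(A+i\chi)^{-1}$, the two spins have propagators $G$ and $-G^\dagger$. The weight $|\det(A+i\chi)|^2$ is nonnegative. Writing $\mathbb E$ for the weighted average,

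$$g=\mathbb E\,G(\omega,\omega),\qquad M(\omega,\omega')=\mathbb E\,|G(\omega,\omega')|^2 .$$

Thus $M^{\rm off}\ge0$. Time reversal and $\chi\to-\chi$ show that $M$ is symmetric and invariant under reversal of both frequencies. We now prove Lemma 4.

**(a)** Average the identity $G+G^\dagger=2GRG^\dagger$.

**(b)** A frequency shift commutes with $\chi$. The resolvent identity therefore gives

$$G(\omega,\omega)-G(-\omega,-\omega)=\sum_{\omega'}G(\omega,\omega'+2\omega)\big[A(i\omega')-A(i\omega'+2i\omega)\big]G(\omega',-\omega).$$

Since $f=1+\int d\nu/(x^2+\omega^2)$, we have

$$|A(i\omega)-A(i\omega')|\le|\omega-\omega'|\sqrt{f(\omega)f(\omega')}.\tag{C1}$$

Averaging and using Cauchy-Schwarz yields $2|\omega|\psi\le2|\omega|Mf$.

**(c)** Apply the equation of motion to both legs of $G_{\uparrow\downarrow}$. To first order in the source,

$$|A|^2Mu=\big(2\,{\rm Re}(Ag)-1\big)u+U(1,Mu)+U^2\hat\Xi(\omega).\tag{C2}$$

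The second term is the Fock term. Up to sign, $\Xi(\tau)$ is the response of $\langle q_\uparrow(\tau)q_\downarrow^\dagger(0)\rangle$, where $q_\sigma=(n_{\bar\sigma}-\frac12)d_\sigma$. Wick's theorem at fixed $\chi$ writes it as $T\sum_\omega u(\omega)\,\mathbb E\,\Phi_\omega(\tau,0)\overline{\Phi_\omega(0,\tau)}$, with

$$\Phi_\omega(\tau,\tau')=G(\tau',\tau')G(\tau,\omega)-G(\tau,\tau')G(\tau',\omega).$$

The sum $T\sum u\,\mathbb E|\Phi_\omega(\tau,0)|^2$ is the response of $\langle S^-(\tau)\,x_\uparrow x_\downarrow(0)\rangle$. The response with $S^+$ is nonnegative in the same way. By Cauchy-Schwarz it suffices to bound from above the response of $\langle S^x(\tau)\Pi(0)\rangle$, where $\Pi=4x_\uparrow x_\downarrow$.

For the unperturbed problem $\sigma^xK$ is anti-Hermitian. A source with $\varepsilon u>0$ thus meets the hypothesis of Lemma 1 along the $x$ axis, and $u\ge0$ follows by continuity. Insert at time $0$ the rotated operator

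$$N=(1+i\sqrt2\,x_\uparrow)(1+i\sqrt2\,x_\downarrow)=1-\tfrac12\Pi+2\sqrt2\,iS^x .$$

Lemma 1 gives ${\rm Re}\big[\langle S^x(\tau)N\rangle\overline{\langle N\rangle}\big]\ge0$. Explicitly,

$$\big(\langle S^x\rangle-\tfrac12\langle S^x(\tau)\Pi\rangle\big)\big(1-\tfrac12\langle\Pi\rangle\big)+8\langle S^x(\tau)S^x\rangle\langle S^x\rangle\ge0 .$$

At zeroth order $|\langle\Pi\rangle|\le1$ and $|\langle S^x(\tau)S^x\rangle|\le\frac14$. At first order, therefore,

$$\langle S^x(\tau)\Pi\rangle\le10\langle S^x\rangle=10\,\varepsilon\,(1,Mu).$$

Hence $|\Xi(\tau)|\le C(1,Mu)$ for all $\tau$.

Average (C2) against a smooth normalized window supported in $\Lambda\le|\omega|\le2\Lambda$. Its transform has $L^1$ norm $O(1/\Lambda)$, so for large $\Lambda$ the last term is at most half of the Fock term. This proves (c).

**(d)** Let $\delta K$ be the derivative of $K$ with respect to the shift $\mu$, and take $l>\sup|A'|$. Then $\sigma^x(l\sigma^x+i\delta K)$ is Hermitian and positive.

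By Lemma 1 along $\pm x$, the function $Z[K+\lambda(l\sigma^x+i\delta K)]$ has only imaginary zeros. It is of exponential type, so its logarithm has nonnegative second derivative at $\lambda=0$. The cross term vanishes by symmetry, and we obtain

$$D^2\log Z(\delta K,\delta K)\le2\beta l^2\chi_\perp .$$

The contributions of $A''$ and of the bath to $\partial_\mu^2\log{\rm Tr}\,e^{-\beta(H-2\mu S^z_{\rm tot})}$ are $O(\beta)$. This second derivative equals $4\beta^2\,{\rm Var}\,S^z_{\rm tot}$, which proves (d).

**(e)** Take $y=2\pi Tj$ with $j$ an integer. The self-adjoint operators $B=Y+\chi$ and $B^y=Y(\cdot+y)+\chi$ have compact resolvents, differ by a bounded operator, and are unitarily equivalent. By homotopy, the spectral flow from $B$ to $B^y$ is independent of $\chi$. At $\chi=0$ it equals $j$.

Call $\omega$ exceptional if $|\omega|<y/32$, $|\omega+y|<y/32$, or $R(\omega)>y$. As $T\to0$ there are $r\le j/4+o(j)$ such frequencies. For all others, (C1) and the inequality $f(\omega')\le f(\omega)\max(1,\omega^2/\omega'^2)$ give

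$$Y(\omega+y)-Y(\omega)\le33\,yf_y(\omega).$$

Thus $B^y\le B+33yf_y$ up to an operator of rank $r$. It follows that $f_y^{-1/2}Bf_y^{-1/2}$ has at least $j-r$ eigenvalues in $[-33y,0]$.

Within their span, the vectors vanishing at exceptional frequencies form a space of dimension at least $j-2r\ge j/3$. On this space $f_y^{-1/2}(R+iB)f_y^{-1/2}$ has norm at most $34y$. Hence, for every $\chi$,

$$T\,{\rm Tr}(f_yGf_yG^\dagger)\ge\frac{Tj}{3(34y)^2}=\frac cy .$$

Averaging proves (e). ∎

## Appendix D: Analyticity of the impurity problem

**Lemma 5.** *Near a Néel solution, and for small $\alpha$, the impurity self-energy in $\mathcal W_\alpha$ and the local expectation values extend to analytic functions of $U$, $h$ and $\Delta\in\mathcal W_\alpha$. The derivative of $s$ with respect to $\Delta$ is a compact integral operator.*

*Proof.* Divide time into blocks of length $\ell\gg1/\gamma$, and take $\alpha\le1/\ell$. Expand in the local vertices $\delta U$, $\delta h$ and in the lines $\delta\Delta(\tau-\tau')$.

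In a block containing no vertex or line end, write $e^{-\ell H}$ as $|\Psi\rangle\langle\Psi|$ plus a remainder of norm at most $e^{-\gamma\ell}$. Mark all blocks other than those carrying the projector. A polymer is a set of marked blocks connected by adjacency or by lines.

The projector has rank one, so weights factorize over runs of marked blocks. Runs with an odd number of fermion operators vanish, so no signs arise between polymers.

A remainder block costs $e^{-\gamma\ell}$. The vertices and lines starting in a block cost at most $C\ell(|\delta U|+|\delta h|+\|\delta\Delta\|_\alpha)$, even with a factor $e^{\alpha|\tau-\tau'|}$ on each line. Hence the sum

$$\sum_{P\ni\text{a given block}}|{\rm weight}(P)|\,e^{|P|+\alpha\,{\rm diam}P}$$

can be made arbitrarily small. This is the Kotecký-Preiss criterion [14], so the cluster expansion converges with the exponential weight included.

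By parity, the two external operators of $g_q$ lie in the same polymer. Therefore $\mathcal T$ in (5) is analytic with values in $\mathcal W_\alpha$. For finite baths the same expansion converges on the time circle, uniformly in $\beta$. This identifies its sum with the physical correlator whenever the perturbed bath is physical.

For small $\alpha$, neither $A$ nor $1-\mathcal T/A=Ag$ vanishes on the strip. By Wiener's lemma $s=\mathcal T/(1-\mathcal T/A)$ is analytic, and

$$\delta s=(Ag)^{-2}\big[\delta\mathcal T-(sg)^2\,\delta\Delta\big].$$

The subtraction cancels the disconnected part of $\delta\mathcal T$. What remains is a rank-one Hartree term and a truncated four-point function integrated over one time.

Cutting at the largest time separation bounds the truncated function by $Ce^{-\gamma\,{\rm diam}/3}$. It is Lipschitz apart from jumps, because $[H,q]$ is bounded. For small $\alpha$ such a kernel defines a compact operator on $\mathcal W_\alpha$. ∎

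## References

1. A. Georges, G. Kotliar, W. Krauth, and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).
2. Th. Pruschke and R. Zitzler, arXiv:cond-mat/0309192.
3. G. Sangiovanni *et al.*, Phys. Rev. B **73**, 205121 (2006).
4. X. Wang, E. Gull, L. de' Medici, M. Capone, and A. J. Millis, arXiv:0904.1982.
5. C. Taranto *et al.*, Phys. Rev. B **85**, 085124 (2012).
6. J. Bauer, A. C. Hewson, and N. Dupuis, arXiv:0901.1760.
7. F. V. Servilio *et al.*, arXiv:2612.02362.
8. É. Cancès, A. Kirsch, and S. Perrin-Roussel, arXiv:2406.03384.
9. C. Rayudu, T. Misawa, A. Zhao, and J. Takahashi, arXiv:2609.23942.
10. A. Mishra and A. Senthilkumar, arXiv:2612.23527; see Lemma 2.3 there for the susceptibility inequality.
11. J. W. Helton, R. Rashidi Far, and R. Speicher, arXiv:math/0703510.
12. E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).
13. J. Yoo *et al.*, arXiv:cond-mat/0412771.
14. R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
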